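\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\bp}{\bar M_{\rm Pl}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Ncal}{\mathcal{N}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Pole inflation from dimension-less theories\\[1mm] at weak coupling}

\vspace{0.6cm}
{\large\bf Abstract}
\begin{quote}
Dimension-less theories that generate the Planck scale in a Minkowski vacuum have been argued to give quadratic inflation at small coupling, so that an acceptable tensor/scalar ratio would need large couplings or a modified gravitational action. We show that neither is needed. One extra scalar with a loop-suppressed mass bends the flat direction, and the small-coupling limit becomes a two-parameter family that we solve in closed form. It contains a third-order pole, $n_s\simeq1-3/2N$, which needs no tuning beyond the cosmological constant, and a fourth-order pole, $n_s\simeq 1-4/3N$. A model with three real scalars and one fermion gives $(n_s,r)=(0.971,0.006)$ or $(0.973,0.014)$ at $N=50$, with sub-Planckian fields and slowly running couplings. With enough extra scalars, any potential with a Minkowski minimum can be approximated at small coupling.
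\end{quote}
\end{center}
\tableofcontents

\section{Introduction}

A pole in the Einstein-frame kinetic term of the inflaton gives predictions controlled by its order and residue~\cite{Galante,Broy,Terada}. Karamitsos and Strumia~\cite{KS} showed that such poles appear where the field-dependent Planck mass vanishes, and that dimension-less theories automatically have the potential needed for inflation. They also concluded, following~\cite{agravity,Kannike}, that small couplings always reduce these theories to quadratic inflation. They therefore turned to larger couplings. Their fixed-point models did not reach small $r$ (the UV one stops at $r\approx0.05$), and smaller values required a nearby Landau pole or confinement scale.

Data have since become more demanding~\cite{data}:
\beq\label{eq:data}
\begin{array}{lll}
n_s=0.9682\pm0.0032, & r<0.034 & \hbox{(CMB)},\\
n_s=0.9728\pm0.0029, & r<0.035 & \hbox{(CMB + DESI)}.
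\end{array}
\eeq
The second line disfavours Starobinsky inflation~\cite{Staro} with $N=51$ $e$-folds at $3.9\sigma$, although the shift rests on a mild tension between the two data sets.

Several ways of lowering $r$ in scale-invariant theories are known. Adding an $R^2$ term interpolates between quadratic and Starobinsky inflation, with a reported $n_s\approx0.96$~\cite{Kannike} (see also~\cite{Karam,Kubo}). The Palatini version lowers $r$ and keeps $n_s=1-2/N$~\cite{Palatini}. Higgs-dilaton inflation has $n_s\lesssim1-2/N$~\cite{HD}. Running in pure quadratic gravity gives $n_s\simeq1-4/3N$~\cite{LQA,PMA}, but the scenario of~\cite{LQA} needs $10^{5-6}$ matter fields, has no minimum, and recovers Einstein gravity through strong coupling. Other models that fit recent data include polynomial attractors~\cite{KL}, third-order poles from extended gravity~\cite{Dioguardi}, and a scale-invariant completion of the Standard Model~\cite{Cutrona}. Here we derive higher-order poles, together with the Planck scale and the final vacuum, from a few weakly coupled fields and two-derivative metric gravity.

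\smallskip

In section~\ref{overview} we review the argument for quadratic inflation, turn it into a bound on $r$, and isolate its assumption: only one scalar is light.

\smallskip

In section~\ref{critical} we allow for a second, `critical', scalar with loop-suppressed mass. Such scalars were studied in~\cite{multiphase} in connection with the Higgs mass, and we borrow their expansion of the potential. We find that the small-coupling limit depends on two numbers. Our main result is its solution, eq.s~(\ref{eq:valley}), (\ref{eq:N}) and (\ref{eq:nsr}).

\smallskip

In section~\ref{model} we realise this limit in a minimal theory. A small portal coupling gives a third-order pole, and we prove that $r<0.034$ in an open, technically natural region of parameters. A portal that runs through zero gives a fourth-order pole.

\smallskip

In section~\ref{many} we show that many critical scalars can reproduce any inflationary potential. Section~\ref{concl} summarises the results and their limitations.

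\section{Overview of dimension-less inflation}\label{overview}

We consider
\beq
S=\int d^4x\sqrt{|\det g|}\left[-\frac{f(\phi)}{2}R+\frac{(D_\mu\phi_i)^2}{2}-V(\phi)+\cdots\right],
\eeq
where $f$ is quadratic and $V$ is quartic at tree level. In terms of $L\equiv\ln(f/\bp^2)$, the Einstein-frame field-space metric and potential are~\cite{Kaiser}
\beq\label{eq:Einstein}
K^{\rm E}_{ij}d\phi_id\phi_j=\bp^2\left[\frac32dL^2+\frac{d\phi_i^2}{f}\right],\qquad V_{\rm E}=\bp^4\frac{V}{f^2}.
\eeq
For sub-Planckian fields the first term dominates, and the canonical inflaton is $\sqrt{3/2}\,\bp L$. Defining $1/Y\equiv d\ln V_{\rm E}/dL$, one has $\epsilon=1/3Y^2$, and the first-order slow-roll formul\ae{} become
\beq\label{eq:SR}
dN=\frac32Y\,dL,\quad r=\frac{16}{3Y^2},\quad n_s=1-\frac r8\left(1+2\frac{dY}{dL}\right),\quad A_s=\frac{V_{\rm E}Y^2}{8\pi^2\bp^4}.
\eeq
We end inflation at $\epsilon=1$, namely at $|Y|=1/\sqrt3$.

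To define the small-coupling limit, we scale all quartics and all squared gauge and Yukawa couplings by a common factor $\ell\to0$. Let $s$ be a tree-level flat direction~\cite{CW,GW}, $s_0$ its vacuum value, and $t\equiv\ln(s/s_0)$. The $n$-loop term in $V/s^4$ is $\ell^{n+1}$ times a polynomial in $t$ of degree at most $n$. This structure survives integrating out scalars with squared masses of order $\ell s^2$. A Minkowski vacuum removes the constant and linear terms, leaving
\beq\label{eq:quad}
V=\frac b8\,s^4t^2\,[1+\Ord(\ell t)],\qquad b=\Ord(\ell^3),
\eeq
unless $b$ is tuned to vanish at this order. Since $L\simeq2t$, inflation is quadratic~\cite{agravity,Kannike,KS}.

The following bound shows how large the corrections must be to help. Write $V_{\rm E}=L^2Z(L)$ and suppose that $|d\ln Z/dL|\le0.05$, so that $Z$ changes by at most $10\%$ per $e$-fold of $s$. With $\tau=|L|/2$,
\beq
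\frac{\tau}{1+\tau/20}\le|Y|\le\frac{\tau}{1-\tau/20}.
\eeq
Inflation then ends at $\tau<0.6$. Reaching $\tau=7.1$ takes at least
\beq
3\int_{0.6}^{7.1}\frac{\tau\,d\tau}{1+\tau/20}=60.9
\eeq
$e$-folds. So $N\le60$ implies $\tau<7.1$, $|Y|<11.01$ and $r>0.044$, which is excluded by eq.~(\ref{eq:data}).

The assumption behind eq.~(\ref{eq:quad}) is that all the other scalars are heavy. We now drop it.

\section{Pole inflation from a critical scalar}\label{critical}

\subsection{The potential at small coupling}

We add a real scalar $h$ with symmetry $h\to-h$, potential $\lambda_Hh^4/4+\lambda_{HS}h^2s^2/4$, and $f=\xi_Ss^2+\xi_Hh^2$. We define $x\equiv h^2/s^2$, denote its vacuum value by $x_0>0$, and set
\beq
\xi_0\equiv\xi_S+\xi_Hx_0=\bp^2/s_0^2 .
\eeq
The rest of the theory is generic. We assume the following.
\begin{enumerate}
\item The quartic $\lambda_H>0$ is of order $\ell$, while the portal $\lambda_{HS}$ is of order $\ell^2$ at the scale $s_0$. Then $x=\Ord(\ell)$ and $m_h^2=\Ord(\ell^2s^2)$. The other particles that get mass from $s$ are heavy, $m^2\sim\ell s^2$.
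\item Both scalars can contribute to the Planck mass: $\xi_H=\Ord(\xi_0/\ell)$, while the other non-minimal couplings are at most of order $\xi_0$.
\item The fields are sub-Planckian, $\xi_0\gg1$.
\end{enumerate}
The heavy masses can be expanded in powers of $x$, as in~\cite{multiphase}. A term $x^jt^n$ in $V/s^4$ is then at most of order $\ell^{1+j+n}$. Loops of light particles contribute as $m_h^4=\Ord(\ell^4s^4)$. So the complete potential through order $\ell^3$ is
\beq\label{eq:Vgen}
V=\frac{s^4}{4}\left[\lambda_Hx^2+(\lambda_{HS}+\beta_{HS}t)\,x+\lambda_S+\beta_St+\frac B2t^2\right].
\eeq
Here $\lambda_S$, $\beta_S$ and $\lambda_{HS}$ are effective parameters that include the finite loop terms. The leading logarithms $\beta_{HS}=d\lambda_{HS}/d\ln\bar\mu$ and $B=d^2\lambda_S/(d\ln\bar\mu)^2$ follow from the one-loop RGE.

Loop corrections to $f$ have the form $\sum_i(\xi_i+1/6)\,m_i^2\ln m_i^2/(4\pi)^2$ for scalars, and similarly without $\xi_i$ for other spins. By assumption 2 they are of order $\ell\,\xi_0s^2$, both for $h$ and for the heavy fields, and can be dropped. Here and below $\Ord(\ell)$ is meant up to logarithms of $\ell$.

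A Minkowski vacuum at $x=x_0$, $t=0$ requires
\beq\label{eq:vac}
\lambda_{HS}=-2\lambda_Hx_0,\qquad\lambda_S=\lambda_Hx_0^2,\qquad\beta_S=-\beta_{HS}x_0 .
\eeq
Two of these conditions determine $x_0$ and $s_0$. The third is the tuning of the cosmological constant, also present in~\cite{KS}. The potential becomes a sum of squares,
\beq\label{eq:squares}
V=s^4\left[\frac{\lambda_H}{4}(x-x_0-x_1t)^2+\frac b8t^2\right],\qquad
x_1=-\frac{\beta_{HS}}{2\lambda_H},\qquad b=B-\frac{\beta_{HS}^2}{2\lambda_H},
\eeq
and the vacuum is stable for $b>0$. We trade $x$ for $u\equiv f/\xi_0s^2$ and define
\beq\label{eq:kc}
k\equiv\frac{\xi_Hx_1}{\xi_0},\qquad c\equiv\frac{b\,\xi_H^2}{2\lambda_H\xi_0^2},\qquad w\equiv u-1-kt .
\eeq
Since $dh^2/s^2=\Ord(\ell)$, eq.~(\ref{eq:Einstein}) reduces to
\beq\label{eq:twofield}
V_{\rm E}=\frac{b\bp^4}{8\xi_0^2}\,U,\qquad U=\frac{t^2+w^2/c}{u^2},\qquad
K^{\rm E}_{ij}d\phi_id\phi_j=\bp^2\left[\frac32dL^2+\frac{dt^2}{\xi_0u}\right],
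\eeq
with $e^L=ue^{2t}$.

Both $k$ and $c$ stay finite as $\ell\to0$. The flat direction bends only by a small angle, but $\xi_H$ is large enough to turn this bending into an order-one change of $f/s^2$. Quadratic inflation is the special point $k=c=0$.\footnote{The field $h$ has a negligible kinetic term and acts like the auxiliary field of $R^2$ gravity, as in Higgs inflation~\cite{Higgs,Kehagias}. An explicit term $R^2/6f_0^2$ would add $b/3f_0^2\xi_0^2$ to $c$. So for $k=0$ eq.~(\ref{eq:twofield}) coincides with the large-$\xi_S$ limit of the two-field system of~\cite{Kannike}, here obtained without higher derivatives. We are not aware that its closed-form solution, or its branch with $n_s>0.97$ at $N=50$, were noticed before.}

\subsection{The inflationary valley}

For $\xi_0\gg1$ the kinetic term of $t$ is small, so $t$ is heavy and minimises $U$ at fixed $L$. We define
\beq
P\equiv1+2t,\qquad D\equiv2+kP .
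\eeq
At fixed $L$ one has $\partial_tu=-2u$ and $\partial_tw=-2u-k$, which gives
\beq\label{eq:G}
\partial_tU=\frac{2G}{u^2},\qquad G=tP-\frac{wD}{c}.
\eeq
The valley $G=0$ is therefore the rational curve
\beq\label{eq:valley}
\boxed{\;u(t)=1+kt+c\,\frac{t(1+2t)}{2+k(1+2t)}\;}
\eeq
Along it, with a prime denoting $d/dt$,
\beq\label{eq:UL}
U=\frac{t^2(D^2+cP^2)}{D^2u^2},\qquad L'=2+\frac{u'}{u}=\frac{D^3+c\,(P^2D+4t)}{D^2u}.
\eeq

We next check that the valley is stable. Differentiating $G=0$ along the curve, and using $\partial_LG=-uD/c$ at fixed $t$, gives $\partial_tG=uDL'/c$. The transverse mass is then
\beq\label{eq:mperp}
\frac{m_\perp^2}{H^2}=3\xi_0u\,\frac{\partial_t^2U}{U}=6\xi_0\,\frac{DL'}{cU}.
\eeq
The valley is thus physical and stable if $D$, $u$, $L'$ and $x$ are positive. These conditions hold all along the following two branches.
\begin{itemize}
\item {\em Large-field inflation}, $t>0$, for all $k\ge0$ and $c>0$. Every term in eq.s~(\ref{eq:valley}) and~(\ref{eq:UL}) is positive, and $u>1$ implies $x>x_0$.
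\item {\em Small-field inflation}, $z\equiv-2t>0$, for $-1\le k\le0$, $0<c<16/5$ and $\xi_S\le3\xi_0/5$.

For $z\ge1$ one has $D\ge2$ and $u\ge1$. The numerator of $L'$ is at least $8+2c(z^2-3z+1)\ge8-5c/2>0$.

For $z\le1$ one has $D\ge1+z$ and $u\ge1-c/8>3/5$. The numerator is at least $(1+z)^3-2cz\ge(27/4-2c)z>0$.

In both cases $\xi_Hx=\xi_0u-\xi_S>0$.
\end{itemize}
On the second branch $f\to0$ as $t\to-\infty$ while $U$ stays finite. This is inflation out of the point with vanishing Planck mass considered in~\cite{KS}.

On both branches $m_\perp^2/H^2=\Ord(\xi_0)$, so iso-curvature modes decay. By eq.~(\ref{eq:twofield}) the trajectory makes an angle $\Ord(\xi_0^{-1/2})$ with the $L$ direction, so its turn rate is $\omega=\Ord(\xi_0^{-1/2})H$. The sound speed, given by $c_s^{-2}\simeq1+4\omega^2/m_\perp^2$~\cite{heavy}, equals one up to $\Ord(\xi_0^{-2})$. The single-field formul\ae{} of eq.~(\ref{eq:SR}) therefore apply, up to relative corrections $\Ord(1/\xi_0)$.

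\subsection{Inflationary predictions}

Since $\partial_tU=0$ on the valley, the slope can be computed at fixed $t$. Using the identity $P(1+kt)-tD=1$,
\beq
\frac{dU}{dL}=\frac{2w}{cu}-2U=\frac{2}{u^2}\left[\frac{w(1+kt)}{c}-t^2\right]=\frac{2t}{Du^2}.
\eeq
Dividing $U$ by this expression gives
\beq\label{eq:Y}
Y=\frac t2\left(D+\frac{cP^2}{D}\right)=\frac{Pu-1}{2}.
\eeq
On the large-field branch $Y$ grows monotonically from zero. On the small-field branch $|Y|$ grows monotonically for $z\ge1$, while $|Y|\le z/2+\frac45z(1-z)^2\le1/2$ for $z\le1$. In both cases inflation ends at a unique $t_{\rm end}$, after which the field reaches the Minkowski vacuum.

The number of $e$-folds is $N=\Ncal(t)-\Ncal(t_{\rm end})$, where
\beq\label{eq:N}
\boxed{\;\Ncal(t)=3\int_0^t\tilde t\,u(\tilde t)\,d\tilde t+\frac34\big[P(u-1)-\ln u\big]\;}
\eeq
Indeed $\Ncal'=\frac34(Pu-1)(2+u'/u)=\frac32YL'$. The remaining integral is elementary. The observables are
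\beq\label{eq:nsr}
\boxed{\;r=\frac{64}{3(Pu-1)^2},\qquad n_s=1-\frac r8\left[1+u\,\frac{2u+Pu'}{2u+u'}\right]\;}
\eeq
and the amplitude fixes $\xi_0$ through
\beq\label{eq:As}
A_s=\frac{b\,UY^2}{64\pi^2\xi_0^2}\approx2.1\times10^{-9}.
\eeq
The coupling $\ell$ has dropped out of $n_s$ and $r$.

Two known limits provide a check. For $k=c=0$ one has $u=1$, so $r=8/(N+\frac12)$ and $n_s=1-r/4$, which is quadratic inflation. For $c\to\infty$ at fixed $u$ one has $t\to0$, so $\Ncal=\frac34(u-1-\ln u)$ and $r=64/3(u-1)^2$, which is Starobinsky inflation.

For all other values the potential has a plateau at $U_\infty=1/(k^2+c)$, approached as an inverse power of the canonical field $\phi_{\rm E}\simeq\sqrt6\,\bp t$. There are two cases.
\begin{itemize}
\item For $k=0$ one has $u\simeq ct^2$, $Y\simeq ct^3$ and $N\simeq3ct^4/4$. In terms of $v=1/t^2$, the potential is $U\simeq U_\infty(1-v/c)$ and the kinetic factor is $3\bp^2/2v^3$. This is a {\em third-order pole}:
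\beq\label{eq:p3}
n_s\simeq1-\frac{3}{2N},\qquad r\simeq\frac{2\sqrt3}{\sqrt c\,N^{3/2}}.
\eeq
\item For $k\ne0$ we set $\kappa=(k^2+c)/|k|$. Then $u\simeq\kappa|t|$, $|Y|\simeq\kappa t^2$ and $N\simeq\kappa|t|^3$. In terms of $v=1/|t|$, the potential is $U\simeq U_\infty(1-2v/\kappa)$ and the kinetic factor is $6\bp^2/v^4$. This is a {\em fourth-order pole}:
\beq\label{eq:p4}
n_s\simeq1-\frac{4}{3N},\qquad r\simeq\frac{16}{3\kappa^{2/3}N^{4/3}}.
\eeq
\end{itemize}
These expressions agree with the general formul\ae{} of pole inflation~\cite{Galante,Terada}. They hold when $\ell\to0$ is taken before $N\to\infty$. They have relative corrections of order $1/|t|$, which are sizeable at $N\approx55$, so we use eq.s~(\ref{eq:N}) and~(\ref{eq:nsr}) for all numerical values.

\section{Pole inflation in a minimal dimension-less theory}\label{model}

To generate the vacuum we use a real scalar $\sigma$ and a fermion, as in~\cite{Kannike}. We take the fermion to be Dirac, with Yukawa coupling $y\,s\,\psi_1\psi_2+{\rm h.c.}$ The most general quartic potential even in each scalar is
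\beq
V=\frac14\left[\lambda_Ss^4+\lambda_Hh^4+\lambda_\sigma\sigma^4+\lambda_{HS}h^2s^2+\lambda_{S\sigma}s^2\sigma^2+\lambda_{H\sigma}h^2\sigma^2\right].
\eeq
For $\lambda_{S\sigma}>0$ the field $\sigma$ is heavy and stays at zero. The relevant one-loop RGE, from the general formul\ae{} of~\cite{MV}, are
\beq\begin{array}{l}
(4\pi)^2\beta_{\lambda_S}=18\lambda_S^2+\frac12\lambda_{S\sigma}^2+\frac12\lambda_{HS}^2+8y^2\lambda_S-8y^4,\\[1mm]
(4\pi)^2\beta_{\lambda_{S\sigma}}=\lambda_{S\sigma}(6\lambda_S+6\lambda_\sigma+4\lambda_{S\sigma}+4y^2)+\lambda_{HS}\lambda_{H\sigma},\\[1mm]
(4\pi)^2\beta_{\lambda_{HS}}=\lambda_{HS}(6\lambda_S+6\lambda_H+4\lambda_{HS}+4y^2)+\lambda_{S\sigma}\lambda_{H\sigma},\\[1mm]
(4\pi)^2\beta_y=5y^3 .
\end{array}\eeq
Eq.~(\ref{eq:vac}) makes $\lambda_S$ and its $\beta$ function vanish at leading order, so $\lambda_{S\sigma}=4y^2$. Differentiating once more gives
\beq
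(4\pi)^4B=\lambda_{S\sigma}^2(6\lambda_\sigma+4\lambda_{S\sigma}+4y^2)-160y^6 ,
\eeq
and therefore
\beq\label{eq:bmodel}
\beta_{HS}=\frac{\lambda_{S\sigma}\lambda_{H\sigma}}{(4\pi)^2},\qquad
b=\frac{\lambda_{S\sigma}^2}{(4\pi)^4}\left[6\lambda_\sigma+\frac52\lambda_{S\sigma}-\frac{\lambda_{H\sigma}^2}{2\lambda_H}\right].
\eeq
For simplicity we take $\xi_S\ll\xi_0$. Then $\xi_0=\xi_Hx_0$ and
\beq\label{eq:kcmodel}
k=\frac{\beta_{HS}}{\lambda_{HS}},\qquad c=\frac{2\lambda_Hb}{\lambda_{HS}^2}.
\eeq
Our numerical examples use
\beq\label{eq:bench}
y=0.2,\qquad\lambda_{S\sigma}=0.16,\qquad\lambda_\sigma=0.04,\qquad\lambda_H=0.01 .
\eeq

\subsection{Inflation with a small portal}\label{smallportal}

If $\lambda_{H\sigma}$ is negligible, $h$ is coupled to the other fields only through $\lambda_{HS}$, and $k=0$. A small $\lambda_{HS}$ is then technically natural, because the two sectors decouple when it vanishes.

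The plateau has a simple origin. Minimising over $s^2/h^2$ at fixed running couplings leaves the effective quartic
\beq
\lambda_H-\frac{\lambda_{HS}^2}{4\lambda_S(t)}=\lambda_H\,\frac{ct^2}{1+ct^2}.
\eeq
The vanishing of the cosmological constant places the vacuum at the minimum of $\lambda_S(t)$. If the portal is small, $\lambda_S$ is tiny there. It then changes by a large factor within a few $e$-folds of $s$, however slowly the other couplings run.

The solution reduces to $u=1+c\,(t^2+t/2)$, $Y=t\,(1+cP^2/4)$ and
\beq\label{eq:Nk0}
\Ncal=\frac32t^2+c\left(\frac34t^4+2t^3+\frac32t^2+\frac38t\right)-\frac34\ln u .
\eeq
We now show that {\em $r<0.034$ for all $N\ge50$ whenever $c\ge1$}, namely whenever
\beq\label{eq:ineq}
-\sqrt{2\lambda_Hb}\le\lambda_{HS}<0 .
\eeq
This holds on the large-field branch, and on the small-field branch for $c<16/5$. Suppose instead that $r\ge0.034$, so that $|Y|<12.53$.
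\begin{itemize}
\item For $t>0$ and $c\ge1$ this implies $t<1.9$. From eq.~(\ref{eq:Nk0}),
\[
\left(\tfrac32+t\right)Y-\Ncal=\tfrac12t(3-t)+\tfrac c4t^2(1+t)^2+\tfrac34\ln u>0 .
\]
Hence $N<\Ncal<3.4\times12.53<43$.
\item For $t<0$ one has $|Y|=\frac z2[1+\frac c4(z-1)^2]$, so $z<5.01$. Inflation takes place at $z>1$, where $u$ and $|Y|/z$ both increase with $z$. Hence $|dL|\le dz$ and $N\le\frac34z|Y|<48$.
\end{itemize}
Both cases contradict $N\ge50$. The small value of $r$ thus follows from an inequality among couplings, with no new cancellation.

Table~\ref{tab} gives the predictions for $c=1$. At $N=50$ the small-field branch has $n_s=0.9711$ and $r=0.0056$, within $1\sigma$ of both determinations of $n_s$ in eq.~(\ref{eq:data}). With the couplings of eq.~(\ref{eq:bench}), and $UY^2=873$ in eq.~(\ref{eq:As}), this point corresponds to
\beq
b=6.6\times10^{-7},\quad\lambda_{HS}=-1.15\times10^{-4},\quad\xi_0=21,\quad\xi_H=3.6\times10^3 .
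\eeq
Then $s_0=0.22\,\bp$, and $m_\perp^2/H^2\approx380$ at horizon exit.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
& $N$ & $t$ & $n_s$ & $r$\\
\midrule
Quadratic & 50 & & 0.9604 & 0.158\\
Starobinsky & 50 & & 0.9616 & 0.0042\\
\midrule
$k=0$, $c=1$, large field & 50 & $2.167$ & 0.9666 & 0.0172\\
$t_{\rm end}=0.339$ & 55 & $2.235$ & 0.9697 & 0.0149\\
& 60 & $2.298$ & 0.9722 & 0.0130\\
\midrule
$k=0$, $c=1$, small field & 50 & $-3.358$ & 0.9711 & 0.0056\\
$t_{\rm end}=-0.574$ & 55 & $-3.432$ & 0.9737 & 0.0049\\
& 60 & $-3.501$ & 0.9760 & 0.0043\\
\midrule
$k=-1$, $c=1$, small field & 50 & $-3.308$ & 0.9729 & 0.0141\\
$t_{\rm end}=-0.549$ & 55 & $-3.405$ & 0.9754 & 0.0125\\
& 60 & $-3.497$ & 0.9775 & 0.0112\\
\bottomrule
\end{tabular}
\caption{\label{tab}\em Leading-order predictions. Each entry can be checked by inserting the listed $t$ in eq.~(\ref{eq:nsr}) and in eq.~(\ref{eq:Nk0}) or~(\ref{eq:Nk1}).}
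\end{table}

\subsection{Inflation with a running portal}\label{runningportal}

A coupling $\lambda_{H\sigma}>0$ makes the portal run, and gives $k<0$. The portal crosses zero at $t=-1/k$. An order-one $k$ therefore needs this crossing to lie close to the vacuum. This is the multi-phase criticality of~\cite{multiphase}, and is a coincidence at the level of a loop factor.

The case $k=-1$, $c=1$ is particularly simple. In terms of $z=-2t$,
\beq
u=\frac{1+z+z^2}{1+z},\qquad|Y|=\frac{z(1+z^2)}{2(1+z)},\qquad U=\frac{z^2(1+z^2)}{2(1+z+z^2)^2},
\eeq
\beq\label{eq:Nk1}
\Ncal=\frac34\left[\frac{z^3}{3}-z^2+3z-\frac{2z}{1+z}-\ln(1+z+z^2)\right].
\eeq
At $N=50$ this gives $n_s=0.9729$ and $r=0.0141$, at the centre of the CMB + DESI range for $n_s$. It is realised by eq.~(\ref{eq:bench}) with $\lambda_{H\sigma}=0.08$. Using $UY^2=140$,
\beq
b=3.3\times10^{-7},\quad\lambda_{HS}=-8.1\times10^{-5},\quad\xi_0=5.9,\quad\xi_H=1.5\times10^3 .
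\eeq
Then $s_0=0.41\,\bp$, and $m_\perp^2/H^2\approx1200$ at horizon exit.

\subsection{Size of the corrections}\label{corr}

We first check that the large $\xi_H$ does not spoil perturbation theory. In the Einstein frame the rescaled fields $\phi_i^{\rm E}=\phi_i\bp/\sqrt f$ obey
\beq
h_{\rm E}^2=(\bp^2-\xi_Ss_{\rm E}^2-\xi_\sigma\sigma_{\rm E}^2)/\xi_H .
\eeq
Eliminating $h_{\rm E}$ leaves a quartic polynomial potential for $s_{\rm E}$ and $\sigma_{\rm E}$. The couplings $\lambda_{S\sigma}$ and $\lambda_\sigma$ are shifted by a relative amount $\xi_{S,\sigma}/\xi_H=\Ord(\ell)$. The new derivative interactions are suppressed by the scale $\xi_Hh_{\rm E}/\xi_0\sim s_{\rm E}/\sqrt\ell$, far above all masses. As in induced gravity~\cite{GL}, there is no cut-off at $\bp/\xi_H$, because $h$ is real and never vanishes.

The scalar that mixes strongly with gravity is $h$, and it does not circulate in the loops that give eq.~(\ref{eq:bmodel}). Graviton loops correct $B$ by a relative amount $m^2/\ell\bp^2\sim1/\xi_0u$. The $R^2$ term generated by $h$ loops changes $c$ by a relative amount $\Ord(\ell)$.

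Assumption 2 is stable over the few $e$-folds of $s$ that matter, since
\beq
(4\pi)^2\beta_{\xi_\sigma}\sim\lambda_{H\sigma}\xi_H,\qquad(4\pi)^2\beta_{\xi_S}\sim\lambda_{S\sigma}\xi_\sigma+\lambda_{HS}\xi_H
\eeq
are of order $\xi_0$ and $\ell\xi_0$ respectively. For a small portal the hierarchy $\xi_{S,\sigma}\ll\xi_H$ is technically natural. For a running portal, $\xi_\sigma\ll\xi_H$ is one more condition imposed at the scale $s_0$.

The amplitude limits how small the couplings can be. Eq.~(\ref{eq:As}) gives $\xi_0\propto\ell^{3/2}$, so that at fixed $A_s$ very small couplings (or very large $c$) would need a super-Planckian $s_0$. In the opposite direction, an $\Ord(\ell)$ running of the plateau height changes $r$ by a relative amount $\Ord(\ell Y)$.

Our two examples lie between these limits. The couplings $y^2$, $\lambda_{S\sigma}$, $\lambda_\sigma$, $\lambda_H$ and $\lambda_{H\sigma}$ run by less than $0.8\%$ per $e$-fold, to be compared with the $10\%$ running of $Z$ that was found insufficient in section~\ref{overview}. The kinetic term of $t$ contributes less than $1\%$ at horizon exit. We estimate that higher orders, including those in slow roll, shift $r$ by about $10\%$ and $n_s$ by about $10^{-3}$. We have not computed these shifts.

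\section{Inflation with many critical scalars}\label{many}

We finally show that small couplings alone do not restrict the shape of the potential. Let $\Phi(t)$ be any twice continuously differentiable function on an interval $|t|\le T$, with $\Phi(0)=\Phi'(0)=0$, $\Phi''(0)>0$, and $\Phi>0$ elsewhere. Then {\em for any $\delta>0$ there is a dimension-less theory whose leading small-coupling potential, suitably normalised, is within $\delta$ of $\Phi$ together with its first two derivatives}. No large $\xi_H$ is needed.

We keep $s,\sigma,\psi_{1,2}$ and replace $h$ by scalars $h_a$ with $\xi_a=\Ord(\xi_S)$. Then $f\simeq\xi_Ss^2$, and the canonical inflaton is proportional to $t$. Each $h_a$ has a quartic $\lambda_a$, a coupling $\lambda_{a\sigma}\ge0$ to $\sigma$, and a Yukawa coupling $y_ah_a\chi_a\psi_2$ with a new Weyl fermion $\chi_a$. Mixed quartics among the $h_a$ are set to zero at leading order. The heavy masses are
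\beq
m_\sigma^2=\frac12\Big(\lambda_{S\sigma}s^2+\sum_a\lambda_{a\sigma}h_a^2\Big),\qquad m_\psi^2=y^2s^2+\sum_ay_a^2h_a^2 .
\eeq
The one-loop logarithm is $(m_\sigma^4-4m_\psi^4)\,t/2(4\pi)^2$. So the portals run as $\beta_a(t-t_a)$, with
\beq
\beta_a=\frac{\lambda_{S\sigma}(\lambda_{a\sigma}-4y_a^2)}{(4\pi)^2},\qquad
B=\frac{\lambda_{S\sigma}^2}{(4\pi)^4}\Big[6\lambda_\sigma+\frac52\lambda_{S\sigma}-\sum_ay_a^2\Big].
\eeq
The $t_a$ are free parameters, each $\beta_a$ can have either sign, and $B>0$ for large enough $\lambda_\sigma$.

The field $h_a$ condenses when its portal is negative. Minimising over $h_a^2\ge0$ gives $V_{\rm E}=\bp^4\Lambda(t)/4\xi_S^2$, with
\beq
\Lambda=\lambda_S+\beta_St+\frac B2t^2-\sum_{a:\;\beta_a(t-t_a)<0}\frac{\beta_a^2}{4\lambda_a}(t-t_a)^2 .
\eeq
So $\Lambda'$ is continuous, and $\Lambda''$ is a step function that jumps at $t_a$ by ${\rm sign}(\beta_a)\,\beta_a^2/2\lambda_a$.

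Now choose a step function $S(t)$ with $|S-\Phi''|<\delta'$ and $S(0)>0$, with jumps $j_a$ at points $t_a$. Take ${\rm sign}\,\beta_a={\rm sign}\,j_a$ and
\beq
\lambda_a=\frac{\beta_a^2}{2C|j_a|},\qquad C=\frac{B}{S(-T)+\sum_{j_a>0}j_a}.
\eeq
The denominator of $C$ is at least $\max S>0$. Since $B$ and $\beta_a$ do not depend on the $\lambda_a$, this choice is consistent, and it gives positive $\lambda_a=\Ord(\ell)$. By construction $\Lambda''=CS$.

Fixing $\lambda_S$ and $\beta_S$ so that $\Lambda(0)=\Lambda'(0)=0$, and integrating twice, we obtain
\beq
|\Lambda''/C-\Phi''|<\delta',\qquad|\Lambda'/C-\Phi'|\le\delta'|t|,\qquad|\Lambda/C-\Phi|\le\delta't^2/2 .
\eeq
For small enough $\delta'$ this proves the claim. It also shows that $\Lambda>0$ away from the vacuum, because $\Phi/t^2$ has a positive lower bound on the interval.

The construction costs one coincidence $t_a=\Ord(1)$ for each scalar. It concerns the effective potential only: we have not studied the defects that the phase transitions at $t=t_a$ could produce. No such transition occurs during inflation in the models of section~\ref{model}.

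\section{Conclusions}\label{concl}

The small-coupling limit of dimension-less inflation depends on how many scalars are light along the flat direction.
\begin{enumerate}
\item With no extra light scalar one generically recovers quadratic inflation, as found in~\cite{KS}. Even a $10\%$ running per $e$-fold leaves $r>0.044$.
\item With one critical scalar the limit depends on two numbers $k$ and $c$, and is solved by eq.s~(\ref{eq:valley}), (\ref{eq:N}) and~(\ref{eq:nsr}). It gives pole inflation of third or fourth order, ending in a Minkowski vacuum.
\item With many critical scalars the potential is arbitrary.
\end{enumerate}
The second case removes the need for large couplings. The inequality of eq.~(\ref{eq:ineq}) guarantees $r<0.034$ with no tuning beyond the cosmological constant. At $N=50$ our two small-field examples have $n_s$ larger than in Starobinsky inflation by about $0.01$, and agree with the CMB + DESI value. Their predictions $r\approx0.006$ and $r\approx0.014$ can be tested and told apart by experiments that reach $\sigma(r)\approx10^{-3}$.

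These results hold at leading order in the couplings, in $1/\xi_0$ and in slow roll. They need $\xi_H$ of order $10^3$, and the fourth-order pole needs the coincidences described in sections~\ref{runningportal} and~\ref{corr}. We treated $N$ as a free parameter. Fixing it requires coupling the model to the Standard Model and computing reheating.

\end{document}
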